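\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Universality in the disordered Curie--Weiss model]{Universality and its breakdown for zero-temperature dynamics in the disordered Curie--Weiss model}
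\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero-temperature Glauber dynamics, started from a uniformly random configuration, on the complete graph with i.i.d.\ non-negative couplings of arbitrary law. We prove that it reaches a ground state with high probability if and only if $\P(J>x)=o(x^{-2})$. Absorption in a ground state was known for Bernoulli couplings and conjectured for couplings with exponential tails. Magnetic order survives much heavier tails: if $\P(J>x)=o(1/(x\log^2x))$, then all but a vanishing fraction of the spins settle on the initial majority, and the dynamical order parameter tends to one. For power laws of index $1<\alpha\le2$ we find the asymptotic number of spins that remain trapped against the majority. Power-law couplings thus exhibit two dynamical transitions, at $\alpha=2$ and at $\alpha=1$.
\end{abstract}

\maketitle

\section{Introduction}

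Let $\mu$ be a probability measure on $[0,\infty)$ other than the point mass at $0$, and let $J$ have law $\mu$. The \emph{disordered Curie--Weiss model} on $N$ sites has independent couplings $J_{kj}=J_{jk}$ of law $\mu$. Its Hamiltonian and effective fields are
\begin{equation}
H(\sigma)=-\frac1N\sum_{k<j}J_{kj}\sigma_k\sigma_j\,,\qquad m_k(\sigma)=\sum_{j\ne k}J_{kj}\sigma_j\,,\qquad \sigma\in\{\pm1\}^N.
\end{equation}
In the \emph{zero-temperature dynamics} $(\sigma(t))_{t\ge0}$, each site $k$ is updated at rate one to the sign of $m_k$, with a fair coin deciding ties. The energy never increases, so the process ends either in one of the uniform ground states $\pm(1,\dots,1)$ or among the other local minima of $H$. Unless stated otherwise, $\sigma(0)$ is uniform on $\{\pm1\}^N$, which models a quench from infinite temperature. We write $M_t=\sum_k\sigma_k(t)$, and $s=\sgn M_0$ for the initial majority (with $s=1$ if $M_0=0$).

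Gheissari, Newman and Stein~\cite{GNS} analyzed two extreme cases. For Bernoulli couplings they proved that, with probability tending to one as $N\to\infty$ (w.h.p.), the dynamics absorbs in $(s,\dots,s)$. For power-law tails of index $\alpha<1$ they proved that local minima trap it with probability bounded away from zero. They expected the first behavior for all light-tailed laws. Wang, Gheissari, Newman and Stein~\cite[Conjecture~1]{WGNS} stated this as a conjecture for laws with exponential tails, and it is supported by the simulations in~\cite{WGNS,SGNS}. To our knowledge it has been open even for uniform or half-normal couplings, and nothing has been proved for power laws of index $\alpha>1$.

Our first result identifies exactly the laws for which the dynamics finds a ground state.

\begin{maintheorem}\label{thm:1}
The following are equivalent.
\begin{enumerate}[(i)]
\item $x^2\,\P(J>x)\to0$ as $x\to\infty$.
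\item From a uniformly random configuration, the dynamics w.h.p.\ absorbs in one of the two uniform ground states.
\item For every $\delta\in(0,\frac14)$ and every sequence of initial configurations with $M_0\ge N^{\frac12-\delta}$, the dynamics w.h.p.\ absorbs in $(1,\dots,1)$.
\end{enumerate}
\end{maintheorem}

Failing to reach a ground state is a much weaker property than failing to order. The question behind~\cite{GNS,WGNS} is that of ``nature versus nurture'': how much of the final state is decided by the initial state and the couplings, and how much by the realization $\omega$ of the dynamics? Following~\cite{NNS}, this is measured by the mean \emph{twin overlap} and its limit, the \emph{dynamical order parameter}:
\begin{equation}
q_N(t)=\E_{\sigma(0),\mathcal J}\big[(\E_\omega[\sigma_1(t)])^2\big]\,,\qquad q_D(N)=\lim_{t\to\infty}q_N(t)\,.
\end{equation}
Here $\mathcal J$ denotes the couplings. Let $\cD$ be the set of \emph{defects}, that is, of sites $k$ with $\sigma_k(t)\ne s$ at arbitrarily large times. Our second result shows that, macroscopically, the disorder is irrelevant under little more than a first moment. No regularity of $\mu$ is assumed.

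\begin{maintheorem}\label{thm:2}
\emph{(a)} Suppose that
\begin{equation}\label{eq:tail}
\P(J>x)=o\Big(\frac1{x\log^2x}\Big)\qquad\text{as }x\to\infty\,.
\end{equation}
Then $|\cD|/N\to0$ and $\sup_{t\ge0}|M_t/N-s(1-e^{-t})|\to0$ in probability, and
\[
q_N(t)\longrightarrow1-2e^{-t}+2e^{-2t}\qquad\text{uniformly in }t\ge0\,.
\]
In particular $q_D(N)\to1$.

\emph{(b)} Conversely, if $q_D(N)\to1$, then $\P(J>x)=o(\E[J\wedge x]/x)$.
\end{maintheorem}

The limiting overlap is the curve predicted in~\cite{WGNS} for light tails. Between the thresholds of Theorems~\ref{thm:1} and~\ref{thm:2} lies an intermediate phase, in which the dynamics is trapped but almost fully ordered. Its defects can be counted.

\begin{maintheorem}\label{thm:3}
Suppose that $\P(J>x)$ is regularly varying of index $-\alpha$, with $1<\alpha\le2$. Let $\beta_N=\binom N2\,\P(J>N\,\E J)$.
\begin{enumerate}[(a)]
\item If $\beta_N\to\infty$, then $|\cD|/\beta_N\to1$ in probability.
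\item If $\beta_N\to\beta<\infty$, then $|\cD|/2$ converges in law to a Poisson variable of mean $\beta/2$. The probability of absorbing in a ground state tends to $e^{-\beta/2}$.
\end{enumerate}
\end{maintheorem}

For the Pareto laws $\P(J>x)=x^{-\alpha}$, $x\ge1$, the resulting picture is as follows. The last row is from~\cite{GNS}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
& final state & $q_D(N)$\\ \hline
$\alpha>2$ & a ground state, w.h.p. & $\to1$\\
$\alpha=2$ & a ground state with probability tending to $e^{-1/16}$ & $\to1$\\
$1<\alpha<2$ & a local minimum with $\sim\frac12(1-\frac1\alpha)^\alpha N^{2-\alpha}$ defects & $\to1$\\
$\alpha<1$ & order $N$ defects in expectation & bounded away from $1$
\end{tabular}
\end{center}
We do not settle the logarithmic window between the two parts of Theorem~\ref{thm:2}. It contains the Pareto law with $\alpha=1$, the half-Cauchy law simulated in~\cite{WGNS,SGNS}, and some laws of finite mean.

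Conjecture~1 of~\cite{WGNS} also asks for a bound on the time at which all effective fields become positive. It is contained in the following consequence of our estimates.

\begin{corollary}\label{cor:conj}
Suppose that $\E e^{cJ}<\infty$ for some $c>0$, and let $\delta\in(0,\frac14)$. If $M_0\ge N^{\frac12-\delta}$, then w.h.p.\ $m_k(\sigma(t))>0$ for all $k$ and all $t\ge N^{-\frac12+\delta}$.
\end{corollary}

The synchronous analogue of the Bernoulli model is majority dynamics on $\mathcal G(N,p)$. There, consensus from a random start has been proved for successively sparser graphs~\cite{BCOTT,FKM,CKLT}, most recently for all polynomial degrees by Goel and Sah~\cite{GS}. Those works concern unweighted graphs and a bounded number of rounds.

\subsection{The weighted local MINCUT problem}
Regard $\sigma$ as a partition of the complete graph with edge weights $J_{kj}$. The dynamics is then the randomized greedy search for a cut whose weight cannot be lowered by moving one vertex. Nontrivial cuts of this kind can exist even for bounded weights. Minzer, Sah and Sawhney~\cite{MSS} showed this for $\mathcal G(N,\frac12)$, subject to a numerically verified hypothesis; see~\cite{DGZ} for approximate versions in other models.

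By Theorem~\ref{thm:1}, the search from a random partition w.h.p.\ misses all nontrivial local MINCUTs precisely when $\P(J>x)=o(x^{-2})$. By Theorem~\ref{thm:3}, for Pareto weights with $1<\alpha<2$ it does find one, whose smaller side has order $N^{2-\alpha}$ vertices.

\subsection{Notation}
We write $f\lesssim g$ or $f=O(g)$ if $f\le Cg$ with $C$ depending only on $\mu$, and we assume throughout that $N$ is large. An update of a site is also called a \emph{ring} of its clock. The variable $J'$ is an independent copy of $J$, and $\tilde J=J-J'$. The concentration function of a real random variable $W$ is
\[
Q_W(x)=\sup_y\P(y\le W\le y+x)\,.
\]
It is nondecreasing and subadditive. As in~\cite{NNS,GNS}, a \emph{bully bond} is a coupling that exceeds, at each of its two endpoints, the sum of all other couplings there.

\subsection{Proof approach}
The main task is to show that the initial magnetization, of order $\sqrt N$, grows until it exceeds the fluctuations of the effective fields. For Bernoulli couplings this takes about $\sqrt N$ updates. Almost no site is updated twice, and~\cite{GNS} can reveal the couplings gradually. For tails of index $\alpha<2$, the expected scale is $N^{1/\alpha}$ updates. Every site then has couplings far larger than the signal $\sqrt N$, and when $\alpha<\frac43$ the repeated updates alone outnumber that signal. Their effect has to cancel. We obtain the cancellation from an exact symmetry.

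\begin{itemize}
\item In \S\ref{sec:mapping}--\ref{sec:prelim} we cut time into stages, in each of which a lower bound on the magnetization doubles. In each stage the couplings are split into weak and strong ones. The threshold and the length of the stage are adapted to the Fourier transform of $\mu$.
\item In \S\ref{sec:short} we show that the weak couplings act, at every update, like a uniform field. We then compare the dynamics with a process $Y$ in which the updated sites interact only through strong couplings. This process is symmetric in law under a global spin flip, and perturbations spread slowly in it, so its magnetization stays small. The dynamics dominates $Y$, and strictly exceeds it at many sites whose field is close to zero.
\item In \S\ref{sec:long} a union bound over all configurations carries the process from there to near-consensus.
\item In \S\ref{sec:heavy} we show that the remaining defects are essentially the endpoints of bully bonds, and we prove the converse statements.
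\end{itemize}

\section{Ordering in the disordered Curie--Weiss model}\label{sec:order}

Throughout this section we assume~\eqref{eq:tail}. Then $\E J<\infty$, and we rescale so that $\E J=1$.

\subsection{Random mapping representation}\label{sec:mapping}
Construct the dynamics from independent rate-one Poisson clocks, with a fair coin attached to each ring. If the same couplings, clocks and coins are used for all initial configurations, the coordinatewise order is preserved.

Fix sequences $\epsilon=\epsilon_N\to0$ and $b=b_N$ such that
\begin{equation}\label{eq:params}
N\,\E\Big[1\wedge\frac{J^2}{b^2}\Big]\to0\,,\qquad b\le\frac{\epsilon^5N}{\log^2N}\,,\qquad \sup_{x\ge N^{1/4}}x\,\P(J\ge x)\le\frac{\epsilon^2}{\log N}\,.
\end{equation}
Such sequences exist. Indeed~\eqref{eq:tail} gives $\E(J\wedge x)^2=o(x/\log^2x)$, so we may let $\epsilon\to0$ slowly and take $b=\epsilon^5N/\log^2N$. If $\E J^\alpha<\infty$ for some $\alpha\in(1,2]$, we may instead take
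\begin{equation}\label{eq:params-alpha}
\epsilon=1/\log N\,,\qquad b=N^{1/\alpha}\log N\,.
\end{equation}
Set
\[
T=\frac{b\log N}{\epsilon N}\,,\qquad\phi_0=\frac{\sqrt b\,\log N}{\epsilon^2}\,.
\]
By~\eqref{eq:params},
\begin{equation}\label{eq:scales}
b/\sqrt N\to\infty\,,\qquad T\log N\le\epsilon^4\,,\qquad TN\log N=\epsilon^3\phi_0^2\,,\qquad\phi_0^2\le\epsilon N\,.
\end{equation}
In particular, a uniform configuration has $|M_0|\ge30\phi_0$ w.h.p. The main estimate of the paper is the following.

\begin{proposition}\label{prop:escape}
From any initial configuration with $M_0\ge30\phi_0$, w.h.p.\ $M_t\ge b$ for some $t\le T$.
\end{proposition}

If $\mu$ is a point mass, all fields are positive from the start, and the claim follows from $TN/b\to\infty$. Until the end of \S\ref{sec:short} we therefore assume that $\mu$ is not a point mass.

We first simplify the initial configuration. By monotonicity and exchangeability, we may take it to be uniform among configurations with a given magnetization in $[30\phi_0,30\phi_0+2]$. Let $U$ be the set of sites that ring during $[0,T]$, and let $n=|U|$. W.h.p.\ $TN/2\le n\le2TN$, and \emph{we condition on such a set $U$ until the end of \S\ref{sec:short}}. The clocks in $U$ are then independent, each conditioned to ring in $[0,T]$. Let $n_k\ge1$ be the number of rings of $k\in U$ in $[0,T]$.

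The initial spins in $U$ form a sample without replacement from an urn with two colors. Their law is within $O(n/N)$ in total variation of a sample with replacement~\cite{DF}, and hence within $O(n/N+\sqrt n\,\phi_0/N)=o(1)$ of i.i.d.\ fair signs. Their sum is w.h.p.\ $o(\phi_0)$, because $n=o(\phi_0^2)$. After lowering some spins outside $U$ and relabeling, it suffices to treat the following initial configuration:
\begin{itemize}
\item on $U$, the spins are i.i.d.\ fair signs;
\item off $U$, there are $\ell$ minus spins and $\ell+r$ plus spins, where $r\in[20\phi_0,20\phi_0+2)$ is determined by parity. Note that $\ell\ge N/4$.
\end{itemize}
Spins off $U$ do not move before time $T$. For $k\in U$ and $t\le T$ we can thus write
\begin{equation}\label{eq:field}
m_k(\sigma(t))=g_k+e_k+\sum_{j\in U\setminus\{k\}}J_{kj}\sigma_j(t)\,,
\end{equation}
where $g_k$ is a sum of $\ell$ independent copies of $\tilde J$, and $e_k$ is a sum of $r$ independent copies of $J$. All the $g_k$ and $e_k$, the couplings within $U$, the clocks and the initial spins are independent. A Chernoff bound for the lower tail shows that w.h.p.
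\begin{equation}\label{eq:e}
e_k\ge10\phi_0\qquad\text{for all }k\in U\,.
\end{equation}

\subsection{Preliminary estimates}\label{sec:prelim}
We use the following classical inequalities.

\begin{fact}\label{fact}
\begin{enumerate}[(a)]
\item \emph{(Esseen; see~\cite[Ch.~III]{Pe}.)} For $x>0$, $Q_W(x)\lesssim x\int_{|u|\le1/x}|\E e^{\mathrm iuW}|\,du$.
\item \emph{(Kolmogorov--Rogozin; see~\cite[Ch.~III]{Pe}.)} If $W'$ is a sum of $\ell$ independent copies of $W$, then $Q_{W'}(x)\lesssim(\ell(1-Q_W(x)))^{-1/2}$ for $x>0$.
\item \emph{(Finner~\cite{Fi}.)} Let $E_k$ be events determined by independent variables, each of which affects at most two of the events. Then $\P(\bigcap_kE_k)\le\prod_k\P(E_k)^{1/2}$.
\item \emph{(Newman--Wright~\cite{NW}.)} Let $X_1,\dots,X_R$ be bounded, centered, nondecreasing functions of independent real variables. Then their covariances are non-negative, and $\E\max_{a\le R}(X_1+\dots+X_a)^2\le2\Var(X_1+\dots+X_R)$.
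\end{enumerate}
\end{fact}

Let $g$ have the common law of the $g_k$, and write $Q=Q_g$. Define
\[
\psi(u)=\E[1-\cos u\tilde J]\in[0,1]\,,\qquad\rho(x)=\int_{|u|\le1/x}e^{-\ell\psi(u)}\,du\,,\qquad v(x)=\E[\tilde J^2;\,J\vee J'\le x]\,.
\]
The characteristic function of $g$ is $(1-\psi)^\ell$, so $Q(x)\lesssim x\rho(x)$. One may think of the decreasing function $\rho(x)$ as the density of $g$ at the origin, seen at resolution $x$.

\begin{definition}[Stages]\label{def:stages}
Let $\phi_i=2^i\phi_0$, and let $I=O(\log N)$ be the first index with $\phi_I>b$. For $0\le i<I$, \emph{stage $i$} is the time interval $(t_i,t_{i+1}]$, where
\[
t_0=0\,,\qquad t_{i+1}-t_i=\frac A{N\rho(\phi_i)}\,,
\]
and $A$ is an absolute constant chosen in Corollary~\ref{cor:gains}. The threshold of stage $i$ is
\[
L_i=\inf\{x\ge1/\epsilon:Nv(x)\ge4\phi_i^2\}\wedge\frac{\epsilon\phi_i}{\log N}\,.
\]
In stage $i$, the \emph{weak} and \emph{strong} parts of a coupling are $J^{<}=J\one\{J<L_i\}$ and $J^{\ge}=J\one\{J\ge L_i\}$. We put $\lambda_i=\E J^<$.
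\end{definition}

Since $\epsilon\phi_i/\log N\ge\sqrt b/\epsilon\ge N^{1/4}/\epsilon$, we have $L_i\ge1/\epsilon$. Hence $\frac12\le\lambda_i\le1$.

\begin{lemma}\label{lem:Q}
The following hold uniformly in $i<I$.
\begin{enumerate}[(a)]
\item $\rho(\phi_i)\ge1/b$. Consequently $t_I=O(\epsilon T)$.
\item $n\log N\cdot\E[(J^<+1)^2]\lesssim\epsilon^2\phi_i^2$.
\item $\E[Q(2J)^2]\lesssim(\log N)/N$.
\item $\E[Q(2J);\,J\ge L_i]=o(\rho(\phi_i))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\phi_i$ and $L=L_i$. We use twice that $\P(J'\le2)\ge\frac12$.

(a) For $|u|\le1/b$ we have $\ell\psi(u)\le4N\E[1\wedge J^2/b^2]=o(1)$. Thus $\rho(\phi)\ge\rho(b)\ge1/b$, and $t_I\le AIb/N=O(\epsilon T)$.

(b) If $L=1/\epsilon$, then $\E(J^<)^2\le1/\epsilon$. Otherwise $v(x)<4\phi^2/N$ for all $x\in[1/\epsilon,L)$. For these $x$ we also have $v(x)\ge\frac12\E[(J-2)_+^2;J\le x]$. Since $J^2\le2(J-2)_+^2+8$, it follows that $\E(J^<)^2\le16\phi^2/N+8$. In both cases the claim follows from~\eqref{eq:scales}.

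(c) Let $G(x)=\P(J\ge x)$. For $x\ge4$, each of the events $\{\tilde J\ge x/2\}$ and $\{\tilde J\le-x/2\}$ has probability at least $G(x)/2$. Hence $1-Q_{\tilde J}(x/2)\ge G(x)/2$, and Fact~\ref{fact}(b) gives
\[
Q(2x)\le4Q(x/2)\lesssim(NG(x))^{-1/2}.
\]
The bound on $Q(2x)$ also holds for $x<4$, since $\tilde J$ is not constant and so $Q(8)\lesssim N^{-1/2}$. As $\P(G(J)\le p)\le p$ for all $p$, we obtain $\E[Q(2J)^2]\lesssim\int_0^1(1\wedge\frac1{Np})\,dp\lesssim(\log N)/N$.

(d) Suppose first that $L=\epsilon\phi/\log N$. We have $Q(2x)\le Q(2x+\phi)\lesssim(x+\phi)\rho(\phi)$. By~\eqref{eq:params},
\[
\frac{\E[Q(2J);J\ge L]}{\rho(\phi)}\lesssim\E[J;J\ge L]+\frac{\log N}\epsilon\,L\,\P(J\ge L)=o(1)\,.
\]
Otherwise $V^2:=\ell v(L)\ge\phi^2$, by right-continuity of $v$. Split $\psi=\psi_1+\psi_2$, where $\psi_1$ is the contribution of the event $\{J\vee J'\le L\}$. Then $\ell\psi_1(u)\le u^2V^2/2$ for all $u$, and $\ell\psi_1(u)\ge u^2V^2/3$ for $|u|\le1/L$. Moreover $e^{-\ell\psi_2}$ is the characteristic function of a compound Poisson variable $W$. By the Gaussian Fourier transform and Fact~\ref{fact}(a),
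\begin{align*}
\rho(L)\le\int_{\mathbb R}e^{-u^2V^2/3}e^{-\ell\psi_2(u)}du&=\frac{\sqrt{3\pi}}V\,\E e^{-3W^2/(4V^2)}\lesssim\frac{Q_W(V)}V\\
&\lesssim\int_{|u|\le1/V}e^{-\ell\psi_2(u)}du\lesssim\rho(V)\le\rho(\phi)\,.
\end{align*}
For $x\ge L$ we get $Q(2x)\lesssim x\rho(L)\lesssim x\rho(\phi)$. It remains to note that $\E[J;J\ge1/\epsilon]\to0$.
\end{proof}

The next lemma decouples the sites, however often they are updated. Arguments of this kind are familiar from product theorems for decision trees~\cite{NRS}.

Let $(\xi_j)$ be finitely many independent random variables, and fix a list $j_1,\dots,j_R$ of indices. At step $a$, a \emph{procedure} chooses a $\{\pm1\}$-valued function $f$ from a given class, depending on all earlier answers, and receives the answer $f(\xi_{j_a})$ from $j_a$. Call the procedure \emph{local} if each function applied to $\xi_j$ is chosen using only the earlier answers of $j$.

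\begin{lemma}\label{lem:product}
For each $j$, let $G_j\ge0$ be a bounded function of $\xi_j$ and of the answers of $j$. Then every procedure satisfies
\[
\E\prod_jG_j\le\prod_j\ \sup_{\text{local procedures}}\E G_j\,.
\]
\end{lemma}

\begin{proof}
The event that the first $a$ answers take given values has the form $\bigcap_j\{\xi_j\in B_j\}$. So the $\xi_j$ are independent given these answers. Let $V_j(a)$ be the supremum of the conditional expectation of $G_j$ over all local ways of choosing the remaining functions applied to $\xi_j$. Step $a+1$ changes only $V_{j_{a+1}}$, and by the definition of the supremum it does not increase it in conditional expectation. Hence $\prod_jV_j(a)$ is a supermartingale. Its initial value is the right-hand side, and its final value is the conditional expectation of $\prod_jG_j$ given all the answers.
\end{proof}

\subsection{Short time dynamics}\label{sec:short}
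We begin with the weak couplings. To separate a site from its own influence on the others, we prescribe its trajectory and then sum over all trajectories, as in the dynamic cavity method of Kanoria and Montanari~\cite{KM}.

\begin{proposition}\label{prop:weak}
W.h.p., whenever a site $k\in U$ rings at a time $t$ in some stage $i$,
\begin{equation}\label{eq:weak}
\sum_{j\in U\setminus\{k\}}J^<_{kj}\,\sigma_j(t)\ \ge\ \lambda_i\sum_{j\in U\setminus\{k\}}\sigma_j(t)-\phi_i\,.
\end{equation}
\end{proposition}

\begin{proof}
The variables $2^{n_j}$ have mean $1+e^T$ and bounded variance, so w.h.p.\ $\sum_j2^{n_j}\le3n$. Fix such clocks, as well as the coins, the initial spins and the $e_j$. Fix a site $k$, one of its rings $t$, in stage $i$, and one of the $2^{n_k}$ possible trajectories of $\sigma_k$ on $[0,T]$. Consider the modified dynamics in which $k$ is forced to follow this trajectory. The true dynamics coincides with one of these modified ones, and there are at most $(3n)^2\le N^2$ choices in all. It thus suffices to show that in the modified dynamics~\eqref{eq:weak} fails with probability at most $N^{-9}$.

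Condition also on the couplings within $U\setminus\{k\}$, and let $\xi_j=(g_j,J_{kj})$ for $j\in U\setminus\{k\}$. By~\eqref{eq:field}, each update of $j$ returns $\sgn(g_j\pm J_{kj}+x)$, with a prescribed rule for ties. The sign $\pm$ is prescribed, and $x$ is determined by the earlier updates. This is a procedure in the sense of Lemma~\ref{lem:product}, for the class of such threshold functions. We apply the lemma to
\[
G_j=e^{-\theta Z_j}\,,\qquad Z_j=(J^<_{kj}-\lambda_i)\sigma_j(t)\,,\qquad\theta=\frac{10\log N}{\phi_i}\,.
\]

Under a local procedure, $\sigma_j(t)=f(g_j,J_{kj})$, where $f$ is computed by a decision tree with fewer than $2^{n_j}$ internal nodes. We can have $f(g,J)\ne f(g,0)$ only if $|g+x|\le J$ for the value $x$ at one of these nodes. Given $J$, this has probability at most $2^{n_j}Q(2J)$. Since $\E[(J^<-\lambda_i)f(g,0)]=0$,
\[
|\E Z_j|\le2^{n_j+1}\,\E[(J^<+1)Q(2J)]\,.
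\]
By Cauchy--Schwarz and Lemma~\ref{lem:Q}(b,c), the sum of these bounds over $j$ is at most a constant times
\[
n\Big(\E[(J^<+1)^2]\,\frac{\log N}N\Big)^{1/2}\lesssim\epsilon\phi_i\,.
\]
Next, $|\theta Z_j|\le\theta L_i\le10\epsilon$, so $\E G_j\le\exp(\theta|\E Z_j|+\theta^2\E(J^<)^2)$. Lemma~\ref{lem:Q}(b) gives $n\theta\,\E(J^<)^2\lesssim\epsilon^2\phi_i$. Lemma~\ref{lem:product} and Markov's inequality now yield
\[
\P\Big(\sum_jZ_j<-\phi_i\Big)\le e^{-(1-O(\epsilon))\theta\phi_i}\le N^{-9}\,.\qedhere
\]
\end{proof}

The strong couplings are handled by a comparison.

\begin{definition}[Symmetric process]\label{def:Y}
Attach to each ring an independent variable $\zeta$, uniform on $(-8,8)$. The process $Y(t)\in\{\pm1\}^U$, $0\le t\le t_I$, starts from the restriction of $\sigma(0)$ to $U$. When $k$ rings at time $t$ in stage $i$, set
\[
Y_k(t)=\sgn\big(g_k+y_k(Y(t-))+\phi_i\zeta\big)\,,\qquad\text{where}\quad y_k(\eta)=\sum_{j\in U\setminus\{k\}}J^{\ge}_{kj}\,\eta_j\,.
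\]
Let $S(t)=\sum_{k\in U}Y_k(t)$.
\end{definition}

\begin{proposition}\label{prop:fluct}
W.h.p., $|S(t)|\le\epsilon\phi_i$ for all $i<I$ and all $t\le t_{i+1}$.
\end{proposition}

\begin{proof}
Fix $i$. We will show that
\begin{equation}\label{eq:max}
\E\sup_{t\le t_{i+1}}S(t)^2\lesssim2^in\,.
\end{equation}
This suffices, since $\sum_i2^in/(\epsilon\phi_i)^2\lesssim n/(\epsilon\phi_0)^2\to0$ by~\eqref{eq:scales}.

Condition for the moment on the clocks and on the couplings within $U$. The remaining randomness consists of independent blocks, one for each $k\in U$, made of $\sigma_k(0)$, $g_k$ and the $\zeta$'s at $k$. These variables are symmetric, and every value taken by $Y$ is a nondecreasing and a.s.\ odd function of them. In particular all these values are centered.

Let $W$ be the sum of the $n$ initial values and of all values assigned at rings up to time $t_{i+1}$. Now $S(t)$ equals $S(0)$, plus the sum of the values assigned up to time $t$, minus the sum of the values overwritten up to time $t$. Each of these three sums runs over distinct terms of $W$. Fact~\ref{fact}(d) therefore gives $\E\sup_{t\le t_{i+1}}S(t)^2\lesssim\Var W$.

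Resample the block of one site $z$, which produces a second copy of $Y$. Let $D(t)$ consist of $z$ and of all sites at which the two copies have differed by time $t$. Put $w_k=n_k+1$. The resampling changes $W$ by at most $2\sum_{k\in D(t_{i+1})}w_k$. By the Efron--Stein inequality, \eqref{eq:max} will follow once we show that, after averaging also over couplings and clocks,
\begin{equation}\label{eq:damage}
\E\Big(\sum_{k\in D(t_{i+1})}w_k\Big)^2\lesssim2^i\,.
\end{equation}

We prove a stronger bound that permits a recursion. For $z\in V\subset U$, consider the two copies of the process on the sites of $V$ only, with an arbitrary deterministic extra field at each ring, the same in both copies. Given the clocks and couplings in $V$, let $p_V(k,l,t)$ be the supremum, over these extra fields, of the probability that $k,l\in D(t)$. Define the bounded function
\[
F(t)=\max_V\ \E\sum_{k,l\in V}w_kw_l\,p_V(k,l,t)\,.
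\]

Suppose that $k\ne z$ enters $D$ at its ring $t'$, in stage $i'$. Before $t'$ it has the same trajectory in both copies, and there are at most $2^{n_k}$ possibilities for it. Fix one and force $k$ to follow it. The other sites then evolve as a system on $V\setminus\{k\}$ with extra fields, independently of $g_k$. For $k$ to enter $D$, its fields in the two copies must differ, and $g_k$ must lie in an interval, independent of $g_k$, of length at most $2\sum_{j\in D(t'-)}J^\ge_{kj}$. By subadditivity of $Q$, this has conditional probability at most
\[
\sum_{j\in D(t'-)}a_{kj}(t')\,,\qquad\text{where}\quad a_{kj}(t')=Q(2J_{kj})\one\{J_{kj}\ge L_{i'}\}\,.
\]
Hence, for $l\ne k$, the probability that $k$ enters $D$ at $t'$ while $l$ is already in $D$ is at most
\[
2^{n_k}\sum_{j\in V\setminus\{k\}}a_{kj}(t')\,p_{V\setminus\{k\}}(j,l,t')\,.
\]
The same expression with $l$ replaced by $j$ bounds the probability that $k$ enters $D$ at $t'$. Decomposing each pair of sites according to the one that enters last, and using $w_j\ge1$, we find
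\[
\sum_{k,l\in V}w_kw_l\,p_V(k,l,t)\le w_z^2+3\sum_{k\in V\setminus\{z\}}w_k^2\,2^{n_k}\sum_{\substack{t'\le t\\ \text{ring of }k}}\ \sum_{j,l\in V\setminus\{k\}}a_{kj}(t')\,w_jw_l\,p_{V\setminus\{k\}}(j,l,t')\,.
\]

Because of the supremum in its definition, the function $p_{V\setminus\{k\}}$ does not depend on the clock or the couplings of $k$. Also, for any deterministic $f\ge0$, the conditioned Poisson clock satisfies
\[
\E\Big[w_k^2\,2^{n_k}\sum_{t'\le T\text{ ring of }k}f(t')\Big]\lesssim\frac1T\int_0^Tf(t')\,dt'\,.
\]
Take expectations and use $n/T\le2N$. This gives
\[
F(t)\le C+C\int_0^t\kappa(t')F(t')\,dt'\,,\qquad\kappa=N\,\E[Q(2J);J\ge L_{i'}]\ \text{ in stage }i'.
\]
By Lemma~\ref{lem:Q}(d) and Definition~\ref{def:stages}, the integral of $\kappa$ over a stage is $o(1)$, uniformly over the stages. Gronwall's inequality gives $F(t_{i+1})\le Ce^{o(1)(i+1)}\lesssim2^i$, which proves~\eqref{eq:damage}.
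\end{proof}

We next show that many fields in $Y$ are close to zero. This needs an argument, since the law of $g$ may be concentrated near a lattice which the shift $y_k$ misses. Given the couplings within $U$, call $k\in U$ \emph{good} for $(i,\eta)$ if
\[
\P_g\big(|g+y_k(\eta)|\le4\phi_i\big)\ge\tfrac1{20}\phi_i\rho(\phi_i)\,,
\]
where $y_k$ is that of stage $i$ and the probability is over $g$ alone.

\begin{lemma}\label{lem:good}
W.h.p., for all $i<I$ and all $\eta\in\{\pm1\}^U$ with $|\sum_j\eta_j|\le\epsilon\phi_i$, at least $3n/4$ sites are good for $(i,\eta)$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_i$. We use Selberg's minorant of an interval (see~\cite{Va}):
\[
\one\{|x|\le1\}\ge\frac{\sin^2\pi x}{\pi^2x^2(1-x^2)}=\int_{-1}^1\chi(u)\cos(2\pi xu)\,du\,,\qquad\chi(u)=1-|u|+\frac{\sin2\pi|u|}{2\pi}\,.
\]
Here $0\le\chi\le1$ on $[-1,1]$, and $\chi\ge\frac12$ on $[-\frac12,\frac12]$. Take $x=(g+y)/(\pi\phi)$ and average over $g$. For every real $y$ we get
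\begin{equation}\label{eq:fourier}
\P_g(|g+y|\le4\phi)\ge\frac\phi2\int_{|u|\le2/\phi}\chi(\phi u/2)(1-\psi(u))^\ell\cos(uy)\,du=\frac{\phi Z}2\,(1-d(y))\,.
\end{equation}
Here $Z$ is the total mass of the measure $\chi(\phi u/2)(1-\psi(u))^\ell du$ on $[-2/\phi,2/\phi]$, the probability measure $\nu$ is its normalization, and $d(y)=\int(1-\cos uy)\,\nu(du)$.

Where $\ell\psi\le2\log N$ we have $(1-\psi)^\ell\ge\frac12e^{-\ell\psi}$. Elsewhere $(1-\psi)^\ell\le e^{-\ell\psi}\le N^{-2}$. Since $\rho(\phi)\ge1/b\ge1/N$, it follows that
\begin{equation}\label{eq:nu}
Z\ge\rho(\phi)/5\,,\qquad\int\ell\psi\,d\nu\le2\log N+\frac{4}{N\phi Z}\le3\log N\,.
\end{equation}
By~\eqref{eq:fourier}, the site $k$ is good whenever $d(y_k(\eta))\le\frac12$.

Fix $\eta$ and $k$. Pair the sites of $U\setminus\{k\}$ having $\eta_j=1$ with those having $\eta_j=-1$, leaving at most $\epsilon\phi+1$ sites unpaired. On the paired sites write $J^\ge=J-J^<$. Up to signs, $y_k(\eta)$ is then the sum of three terms:
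\begin{itemize}
\item a sum of at most $n$ independent copies of $\tilde J$;
\item a centered variable of variance at most $n\,\E(J^<)^2$;
\item a non-negative variable of mean at most $\epsilon\phi+1$.
\end{itemize}
Since $1-\cos(x_1+x_2+x_3)\le3\sum_a(1-\cos x_a)$,
\[
\E[1-\cos uy_k(\eta)]\lesssim n\psi(u)+u^2n\,\E(J^<)^2+|u|(\epsilon\phi+1)\,.
\]
Integrate against $\nu$, and use~\eqref{eq:nu}, Lemma~\ref{lem:Q}(b) and~\eqref{eq:scales}. This gives $\E\,d(y_k(\eta))\lesssim T\log N+\epsilon\lesssim\epsilon$. So $k$ fails to be good with probability at most $C\epsilon$.

By Fact~\ref{fact}(c), a given set of at least $n/4$ sites contains no good site with probability at most $(C\epsilon)^{n/8}$. There are at most $4^nI$ choices of this set, $\eta$ and $i$, and $4^nI(C\epsilon)^{n/8}\to0$.
\end{proof}

Call $k\in U$ a \emph{gain} of stage $i$ if it rings exactly once in $[0,T]$, this ring is at a time $t$ in stage $i$, and at this ring
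\[
|g_k+y_k(Y(t-))|\le4\phi_i\qquad\text{and}\qquad\zeta<-4\,.
\]
A gain has $Y_k=-1$ from its ring until time $t_I$.

\begin{corollary}\label{cor:gains}
If $A$ is a sufficiently large absolute constant, then w.h.p.\ every stage $i$ has at least $20\phi_i$ gains.
\end{corollary}

\begin{proof}
Condition on the initial spins, and on couplings within $U$ that satisfy Lemma~\ref{lem:good}. Run $Y$, revealing $g_k$, the $\zeta$'s at $k$ and the later rings of $k$ at the first ring of $k$. Let $\tau$ be the first time at which either more than $n/4$ sites have rung or the bound of Proposition~\ref{prop:fluct} fails. W.h.p.\ this does not happen by time $t_I$, since $t_I=O(\epsilon T)$.

At a time $t<\tau$ in stage $i$, at least $n/2$ sites are good for $(i,Y(t-))$ and have not yet rung. Each of them rings at rate $(1-e^{-(T-t)})^{-1}\ge1/T$. When it does, its variables $g_k$ and $\zeta$ and its later rings are independent of the past. It is therefore a gain with conditional probability at least $\frac1{20}\phi_i\rho(\phi_i)\cdot\frac14\cdot\frac12$.

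So until $\tau$, gains occur in stage $i$ at rate at least $N\phi_i\rho(\phi_i)/640$. The integral of this rate over the stage is $A\phi_i/640$, which is at least $40\phi_i$ for large $A$. By comparison with a Poisson process, the probability that stage $i$ ends before $\tau$ and has fewer than $20\phi_i$ gains is at most $e^{-c\phi_i}$, with $c>0$ absolute. These bounds sum to $o(1)$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:escape}}}]
Work on the event that~\eqref{eq:e} and the conclusions of Propositions~\ref{prop:weak} and~\ref{prop:fluct} and Corollary~\ref{cor:gains} all hold. We show by induction over the rings up to time $t_I$ that $\sigma\ge Y$ on $U$, and that every gain has $\sigma_k=+1$ from its ring onward.

Suppose this holds before a ring of $k$ at time $t$ in stage $i$. Each earlier gain contributes $2$ to $\sum_{j\in U}(\sigma_j-Y_j)$. If $i\ge1$, stage $i-1$ has produced at least $10\phi_i$ gains. Hence
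\[
\sum_{j\in U\setminus\{k\}}\sigma_j(t)\ge20\phi_i\one\{i\ge1\}-\epsilon\phi_i-1\,.
\]
In~\eqref{eq:field}, bound the strong part using $\sigma\ge Y$, the weak part using~\eqref{eq:weak}, and $e_k$ using~\eqref{eq:e}. Since $\frac12\le\lambda_i\le1$, we obtain, both for $i=0$ and for $i\ge1$,
\begin{align*}
m_k(\sigma(t))&\ge g_k+y_k(Y(t-))+10\phi_0-\phi_i+\lambda_i\sum_{j\in U\setminus\{k\}}\sigma_j(t)\\
&\ge g_k+y_k(Y(t-))+8\phi_i\,.
\end{align*}
If $Y_k(t)=+1$, the last expression is positive because $\zeta<8$. If $k$ is a gain, it is at least $4\phi_i$. In either case $\sigma_k(t)=+1$, which completes the induction.

At time $t_I\le T$, the gains of the last stage give $M_{t_I}\ge r+(40-\epsilon)\phi_{I-1}\ge\phi_I>b$.
\end{proof}

\subsection{Long time dynamics}\label{sec:long}
We no longer condition on $U$. Above magnetization $b/2$, all configurations can be controlled at once.

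\begin{lemma}\label{lem:uniform}
Fix $\gamma>0$. W.h.p., every $\sigma$ with $\sum_k\sigma_k\ge b/2$ has at most $\gamma N$ sites with $m_k(\sigma)\le0$.
\end{lemma}

\begin{proof}
Fix such a $\sigma$. By truncation at $b$, Chebyshev's inequality and~\eqref{eq:params},
\[
\P(m_k(\sigma)\le0)\le N\P(J>b)+\frac{N\,\E(J\wedge b)^2}{\big((b/2-1)\,\E[J\wedge b]\big)^2}=:p_N\to0\,.
\]
By Fact~\ref{fact}(c) and a union bound over $\sigma$ and over sets of sites, the conclusion fails with probability at most $4^Np_N^{\gamma N/2}\to0$.
\end{proof}

\begin{proposition}\label{prop:long}
Fix $\gamma\in(0,\frac1{10})$ and let $t_\gamma=1+\log(1/\gamma)$. If $M_0\ge30\phi_0$, then w.h.p.:
\begin{enumerate}[(a)]
\item $M_t\ge b/2$ for all $t\ge T$;
\item there is a set of at most $3\gamma N$ sites outside which all spins equal $+1$ at all times $t\ge t_\gamma$;
\item $|M_t-N+(N-M_0)e^{-t}|\le7\gamma N$ for all $t\ge0$.
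\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau$ be the first time at which $M_t\ge b$. By Proposition~\ref{prop:escape}, w.h.p.\ $\tau\le T$, and up to time $\tau$ the magnetization changes by $o(N)$. Fix couplings as in Lemma~\ref{lem:uniform}. The drift of $M_t$ is $\sum_k\sgn m_k-M_t$, where $\sgn0=0$. While $M_t\ge b/2$, it lies between $(1-2\gamma)N-M_t$ and $N-M_t$. The martingale part has variance at most $4Nt_\gamma$ on $[0,t_\gamma]$, so by Doob's inequality it is w.h.p.\ $o(b)$ throughout this interval. Thus, for $\tau\le t\le t_\gamma$ and until $M_t$ first drops below $b/2$,
\[
(1-2\gamma)N(1-e^{\tau-t})-o(b)\le M_t-M_\tau e^{\tau-t}\le N(1-e^{\tau-t})+o(b)\,.
\]
The lower bound shows that such a drop does not occur. This proves (a) and (c) up to time $t_\gamma$. It also shows that the set $K_0$ of minus spins at time $t_\gamma$ has at most $2\gamma N$ elements.

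Let $\sigma^K$ be the configuration whose set of minus spins is $K$, and define
\[
K_{a+1}=K_0\cup\{k:m_k(\sigma^{K_a})\le0\}\,.
\]
By induction and Lemma~\ref{lem:uniform}, these sets increase and have at most $3\gamma N$ elements. Their union $K$ satisfies $m_k(\sigma^K)>0$ for all $k\notin K$. By monotonicity, no site outside $K$ turns minus after time $t_\gamma$. This gives (b), and with it (a) and (c) for $t\ge t_\gamma$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:2}(a)}}]
W.h.p.\ $30\phi_0\le|M_0|=o(N)$. The claims on $\cD$ and $M_t$ follow from Proposition~\ref{prop:long} and spin-flip symmetry, since $\gamma$ is arbitrary.

Let $R_t$ be the set of sites that have rung by time $t$. Then
\[
sM_t=s\sum_{k\notin R_t}\sigma_k(0)+|R_t|-2\,\#\{k\in R_t:\sigma_k(t)\ne s\}\,.
\]
The first term on the right is at most $\sqrt N$ in $L^1$, and $\E|R_t|=(1-e^{-t})N$. Taking expectations gives $\P(1\in R_t,\ \sigma_1(t)\ne s)\to0$, uniformly in $t$. Therefore
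\[
\E_\omega[\sigma_1(t)]=e^{-t}\sigma_1(0)+(1-e^{-t})s+o(1)
\]
in $L^1$, uniformly in $t$. As $\E[s\,\sigma_1(0)]\to0$, we conclude that $q_N(t)\to e^{-2t}+(1-e^{-t})^2$ uniformly.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary~\ref{cor:conj}}}]
Use~\eqref{eq:params-alpha} with $\alpha=2$, so that $M_0\ge30\phi_0$. Let $t=N^{-\frac12+\delta}$, and note that $T=o(t)$. Choose a constant $C_0$ with $\E[J;J>C_0]\le\frac1{40}$, and let $\gamma=1/(60C_0)$.

Let $R$ be the set of sites that have rung by time $t$, and let $B\subset R$ consist of those that are minus at time $t$. The last ring of a site of $B$ either occurred before $T$ or met a non-positive field. By Lemma~\ref{lem:uniform} and Proposition~\ref{prop:long}(a), rings of the second kind occur after $T$ at rate at most $\gamma N$. Hence w.h.p.\ $|R|\sim tN$ and $|B|\le3\gamma|R|$.

Let $\sigma^*$ be obtained from $\sigma(0)$ by setting all spins in $R$ to $+1$. It is independent of the couplings, and w.h.p.\ has magnetization at least $|R|/2$. By Bernstein's inequality, w.h.p.\ every $k$ satisfies $m_k(\sigma^*)\ge|R|/3$ and $\sum_{j\in R}J_{kj}\one\{J_{kj}>C_0\}\le|R|/20$. Then
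\[
m_k(\sigma(t))=m_k(\sigma^*)-2\sum_{j\in B\setminus\{k\}}J_{kj}\ge\frac{|R|}3-2C_0|B|-\frac{|R|}{10}>0\,.
\]
Once all fields are positive, spins can only increase, so the fields remain positive.
\end{proof}

\section{Trapping with heavy tails}\label{sec:heavy}

At an update, an endpoint of a bully bond copies the other endpoint. So from the first ring at either endpoint onward, both spins equal the initial spin of the endpoint that did not ring first. We now show that for $\alpha>1$ this mechanism accounts for essentially all defects.

\subsection{The final state}
In this subsection $\E J=1$ and $\E J^{\alpha'}<\infty$ for some $\alpha'\in(1,2]$. We use the parameters~\eqref{eq:params-alpha} with exponent $\alpha'$. Let $a=(\alpha'-1)/(\alpha'+1)$. Call a bond \emph{heavy} if its coupling exceeds $N^{1-a}$, and \emph{light} otherwise. By Markov's inequality, a bond is heavy with probability $O(N^{-1-a})$. Hence w.h.p.\ every site is incident to at most $\Delta=\lceil2/a\rceil$ heavy bonds.

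\begin{lemma}\label{lem:light}
Fix $\gamma\in(0,1)$ and suppose that $M_0\ge30\phi_0$. W.h.p.\ the following hold for every site $k$. The light couplings at $k$ sum to at most $(1+\gamma)N$. If the heavy couplings at $k$ sum to at most $(1-\gamma)N$, then $\sigma_k(t)=+1$ for all large $t$.
\end{lemma}

\begin{proof}
Choose $C_0\ge1$ with $\E[J;J>C_0]\le\gamma/16$. The light part of a coupling, and its second moment, are both bounded by $N^{1-a}$. By Bernstein's inequality, w.h.p.\ at every site the light couplings sum to within $\gamma N/4$ of $N$, and those among them that exceed $C_0$ sum to at most $\gamma N/8$.

By Proposition~\ref{prop:long}(b), w.h.p.\ there are at most $\gamma N/(8C_0)$ minus spins at all large times. At such times the light couplings contribute at least
\[
N-\frac{\gamma N}4-2\Big(\frac{\gamma N}8+\frac{\gamma N}8\Big)>(1-\gamma)N
\]
to every effective field. The claim follows.
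\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:1}, (i)$\Rightarrow$(iii)$\Rightarrow$(ii)}}]
Under (i), $\E J^{\alpha'}<\infty$ for every $\alpha'<2$. Given $\delta<\frac14$, choose $\alpha'$ with $\frac1{2\alpha'}<\frac12-\delta$, so that $M_0\ge30\phi_0$. By (i) and a union bound over bonds, w.h.p.\ no coupling exceeds $N/(2\Delta)$. The heavy couplings at each site then sum to at most $N/2$, and Lemma~\ref{lem:light} with $\gamma=\frac12$ gives (iii). Finally, (iii) implies (ii) by spin-flip symmetry, since a uniform configuration has $|M_0|\ge N^{\frac12-\delta}$ w.h.p.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:3}}}]
Take $\alpha'\in(1,\alpha)$ and $\gamma\in(0,\frac12)$. Let $\mathcal B$ be the set of bonds whose coupling exceeds $N$, so that $|\mathcal B|$ is binomial with mean $\beta_N=o(N)$. Call a bond \emph{exceptional} if
\begin{itemize}
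\item its coupling lies in $[(1-\gamma)N,(1+\gamma)N]$, or
\item its coupling is at least $N/(2\Delta)$ and it shares an endpoint with another heavy bond.
\end{itemize}
Let $X$ be the number of exceptional bonds. By regular variation, $\E X\lesssim(\gamma+N^{-a})\beta_N$ for large $N$.

Apply Lemma~\ref{lem:light}, after a global spin flip if $s=-1$. At a site that touches neither $\mathcal B$ nor an exceptional bond, the heavy couplings sum to at most $(1-\gamma)N$. Such a site is not a defect. On the other hand, the non-exceptional bonds of $\mathcal B$ are bully bonds, and they are disjoint.

Given the couplings and the clocks, the final values on these bully bonds are the initial spins at $o(N)$ distinct prescribed sites. They are therefore independent fair signs. W.h.p.\ $s$ equals the sign of the sum of the remaining initial spins, which is independent of them. Toss an extra fair coin for each exceptional bond of $\mathcal B$. We obtain a variable $\Xi$ of law $\Bin\big(\binom N2,\frac12\P(J>N)\big)$ such that w.h.p.
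\[
\big||\cD|-2\Xi\big|\le4X\,.
\]
Let $N\to\infty$ and then $\gamma\to0$. Part (a) follows from the law of large numbers for $\Xi$, and the limit law in (b) from its Poisson approximation. The dynamics absorbs in $(s,\dots,s)$ exactly when $\cD$ is empty, and by Theorem~\ref{thm:2}(a) it w.h.p.\ does not absorb in the opposite ground state. This gives the limit $e^{-\beta/2}$.
\end{proof}

\subsection{Necessity of the tail conditions}
Now let $\mu$ be arbitrary. We extend the bully bond argument of~\cite{GNS} to laws without regular variation. For $x>0$ set
\[
h(x)=\E[J\wedge x]\,,\qquad p=\P(J>x)\,,\qquad N=N(x)=\Big\lfloor\frac x{16h(x)}\Big\rfloor\,.
\]
Since $h(x)=o(x)$, we have $N\to\infty$ as $x\to\infty$. By Markov's inequality applied to the truncated couplings,
\begin{equation}\label{eq:rest}
\text{any $4N$ given couplings sum to less than $x$ with probability at least $\tfrac34$.}
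\end{equation}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:1}, (ii)$\Rightarrow$(i)}}]
Suppose that (i) fails. We claim that
\[
\limsup_{x\to\infty}\frac{x^2\,\P(J>x)}{h(x)^2}>0\,.
\]
This is clear if $h$ is bounded. If $h$ is unbounded and the claim were false, then
\[
\frac1{h(x)}=\int_x^\infty\frac{\P(J>y)}{h(y)^2}\,dy=o(1/x)\,,
\]
contradicting $h(x)\le x$. So along some sequence $x\to\infty$, the quantity $\beta=N^2p$ is bounded away from zero.

Let $W$ count the pairs of disjoint bonds such that both couplings exceed $x$, and all other couplings at the four endpoints sum to less than $x$. Both bonds of such a pair are bully bonds. By~\eqref{eq:rest}, $\E W\gtrsim\beta^2$. Also, $W$ is at most the square of a $\Bin(\binom N2,p)$ variable, so $\E W^2\lesssim\beta^4+\beta\lesssim\beta^4$. By the second moment inequality, $\P(W>0)$ is bounded away from zero.

Given two disjoint bully bonds, with probability $\frac1{16}$ the first starts with two plus spins and the second with two minus spins. These four spins never change, so no uniform state is reached. Thus (ii) fails.
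\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:2}(b)}}]
Suppose that $x\,\P(J>x)/h(x)$ does not tend to zero. Then $Np$ is bounded away from zero along some sequence $x\to\infty$. For $j\ne1$, consider the event that $J_{1j}>x$ while all other couplings at $1$ and $j$ sum to less than $x$. These events are disjoint, and by~\eqref{eq:rest} each has probability at least $3p/4$. So site $1$ lies on a bully bond with probability at least $\frac34(N-1)p$.

Independently, with probability $\frac12$, the endpoints of that bond start with opposite spins. Each is equally likely to ring first, so in this case $\E_\omega[\sigma_1(t)]\to0$ as $t\to\infty$. Hence $q_D(N)\le1-\frac38(N-1)p$ along the sequence, and $q_D(N)$ does not tend to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCOTT} I.~Benjamini, S.-O.~Chan, R.~O'Donnell, O.~Tamuz and L.-Y.~Tan. Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs. arXiv:1405.2486.

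\bibitem{CKLT} D.~Chakraborti, J.~H.~Kim, J.~Lee and T.~Tran. Majority dynamics on sparse random graphs. arXiv:2105.12709.

\bibitem{DGZ} Y.~Dandi, D.~Gamarnik and L.~Zdeborov\'a. Maximally-stable local optima in random graphs and spin glasses: phase transitions and universality. arXiv:2305.03591.

\bibitem{DF} P.~Diaconis and D.~Freedman. Finite exchangeable sequences. \emph{Ann. Probab.} 8 (1980), 745--764.

\bibitem{Fi} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{FKM} N.~Fountoulakis, M.~Kang and T.~Makai. Resolution of a conjecture on majority dynamics: rapid stabilisation in dense random graphs. arXiv:1910.05820.

\bibitem{GNS} R.~Gheissari, C.~M.~Newman and D.~L.~Stein. Zero-temperature dynamics in the dilute Curie--Weiss model. \emph{J. Stat. Phys.} 172 (2018). arXiv:1707.08875.

\bibitem{GS} G.~Goel and A.~Sah. Majority dynamics on sparse random graphs. arXiv:2609.14957.

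\bibitem{KM} Y.~Kanoria and A.~Montanari. Majority dynamics on trees and the dynamic cavity method. \emph{Ann. Appl. Probab.} 21 (2011). arXiv:0907.0449.

\bibitem{MSS} D.~Minzer, A.~Sah and M.~Sawhney. On perfectly friendly bisections of random graphs. arXiv:2305.03543.

\bibitem{NNS} S.~Nanda, C.~M.~Newman and D.~L.~Stein. Dynamics of Ising spin systems at zero temperature. In \emph{On Dobrushin's Way}, Amer. Math. Soc., 2000.

\bibitem{NW} C.~M.~Newman and A.~L.~Wright. An invariance principle for certain dependent sequences. \emph{Ann. Probab.} 9 (1981), 671--675.

\bibitem{NRS} N.~Nisan, S.~Rudich and M.~Saks. Products and help bits in decision trees. \emph{SIAM J. Comput.} 28 (1999), 1035--1050.

\bibitem{Pe} V.~V.~Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{SGNS} E.~Y.~Song, R.~Gheissari, C.~M.~Newman and D.~L.~Stein. Local minima in disordered mean-field ferromagnets. arXiv:1910.11862.

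\bibitem{Va} J.~D.~Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} 12 (1985), 183--216.

\bibitem{WGNS} L.~Z.~Wang, R.~Gheissari, C.~M.~Newman and D.~L.~Stein. Nature vs.\ nurture: dynamical evolution in disordered Ising ferromagnets. arXiv:1910.04144.

\end{thebibliography}

\end{document}
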